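\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks

\begin{document}
\title{Modified scattering by monotonicity for the one-dimensional dissipative Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Liu and Zhang on the decay and modified scattering of large solutions to the one-dimensional Schr\"odinger equation with nonlinearity $\lambda|u|^\alpha u$, where $\alpha<2$, $\lambda\ne0$ and $\Im\lambda\ge\frac{\alpha|\Re\lambda|}{2\sqrt{\alpha+1}}$. This nonlinearity is monotone, so a single $L^2$ estimate compares the solution with an exact solution of the equation without dispersion. The comparison replaces both the semiclassical calculus and the bootstrap arguments. It also covers more exponents: we find the limit of $t^{1/\alpha}\|u(t)\|_{L^\infty}$ for $4/3<\alpha<2$, and the asymptotic formula for data with a quadratic weight for $3/2<\alpha<2$.
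\end{abstract}

\section{Introduction}
\textbf{Background and historical notes.} This paper concerns the behavior as $t\to\infty$ of solutions to
\begin{equation}\label{NLS}
i\partial_tu+\tfrac12\partial_x^2u+\lambda|u|^\alpha u=0,\qquad t>0,\ x\in\R,
\end{equation}
with $0<\alpha<2$ and $\lambda=\lambda_1+i\lambda_2$, $\lambda_2>0$. Along a free solution, $|u|^\alpha$ has size $t^{-\alpha/2}$, which is not integrable in time when $\alpha\le2$. The nonlinearity therefore enters the leading term of the asymptotics. For real $\lambda$ and $\alpha=2$ it produces a logarithmic phase, as shown by Ozawa \cite{Oz} and by Hayashi and Naumkin \cite{HN}. Miyazaki \cite{Mi} recently treated small data for the defocusing equation with $8/5<\alpha<2$.

When $\lambda_2>0$ the amplitude is affected as well. Shimomura \cite{Sh} found the uniform decay rate $(t\log t)^{-1/2}$ for $\alpha=2$, and Kita and Shimomura \cite{KS1} found the rate $t^{-1/\alpha}$ for $\alpha$ slightly below $2$. In \cite{KS2} they allowed data of any size under the strong dissipation condition
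\begin{equation}\label{SD}
\lambda_2>0,\qquad \lambda_2\ge\frac{\alpha|\lambda_1|}{2\sqrt{\alpha+1}},
\end{equation}
obtaining the decay for $\alpha>\frac{1+\sqrt{33}}4$ and the asymptotics for $\alpha>\frac{9+\sqrt{177}}{12}$. Jin, Jin and Li \cite{JJL} lowered the first threshold to $\frac{7+\sqrt{145}}{12}$. Kita and Nakamura \cite{KN} lowered it to about $1.367$, and the second one to $\frac{1+\sqrt{33}}4$. Smaller powers can be reached for special nonvanishing data \cite{CH,CHN}. For the decay of the $L^2$ norm, see \cite{KMS} and its references.

The closest work is that of Liu and Zhang \cite{LZ}. Under \eqref{SD} they proved the decay for $\alpha>4/3$. They proved modified scattering for $\alpha>\frac{1+\sqrt{33}}4$ or $\alpha>\frac{7+\sqrt{145}}{12}$, according as the data carry a linear or a quadratic weight. They also computed $\lim t^{1/\alpha}\|u(t)\|_{L^\infty}$ for $\alpha>\frac{5+\sqrt{89}}8$.

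The proofs in \cite{KS1,KS2,LZ} derive an ordinary differential equation with a remainder for an auxiliary function. This is the Fourier profile in \cite{KS1,KS2}, and a microlocal truncation of $u$, following Delort \cite{De}, in \cite{LZ}. The remainder has to be bounded pointwise, and the decay has then to be extracted from the perturbed equation. Our purpose is to prove all the results of \cite{LZ} without either step.

\vspace{0.5cm}
\noindent\textbf{Notation and function spaces.} We keep the setting of \cite{LZ}. Let $D_t=-i\partial_t$ and $D=-i\partial_x$, fix $c_2>0$ and $c_0,c_1\in\R$, and put
\[
F(\xi)=c_2\xi^2+c_1\xi+c_0,\qquad w(y)=c_0-\frac{(y+c_1)^2}{4c_2},\qquad \mathcal L=x+tF'(D).
\]
We study the problem
\begin{equation}\label{CP}
(D_t-F(D))u=\lambda|u|^\alpha u,\qquad u(0)=u_0.
\end{equation}
Complex conjugation turns \eqref{NLS} into this form, with $F=\xi^2/2$ and with $-\bar\lambda$ in place of $\lambda$. Write $N(z)=i\lambda|z|^\alpha z$ and $U(t)=e^{itF(D)}$. A \emph{solution} of \eqref{CP} is a function $u\in C([0,\infty);L^2)$ with $N(u)\in L^1_{\rm loc}([0,\infty);L^2)$ and
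\begin{equation}\label{Duh}
u(t)=U(t)\Big(u_0+\int_0^tU(s)^{-1}N(u(s))\,ds\Big).
\end{equation}
The condition on $N(u)$ is automatic if $u$ lies in the Strichartz class $L^4_{\rm loc}([0,\infty);L^\infty)$, or if $\|u(t)\|_{L^\infty}\le Ct^{-1/2}$.

The norm of $L^p(\R)$ is $\|\cdot\|_p$, and $(f,g)=\Re\int f\bar g$. The Fourier transform is $\mathcal Ff(\xi)=(2\pi)^{-1/2}\int e^{-ix\xi}f(x)\,dx$. The space $H^{0,k}$ has the norm $\|f\|_2+\|x^kf\|_2$. Constants named $C$ depend only on $\alpha,\lambda,F$. Those implicit in $\lesssim$ and $O(\cdot)$ may also depend on $u_0$ and on the cutoff $\gamma$ below. We set
\[
\sigma=\frac1\alpha-\frac12,\qquad
\ell=\Big(\frac{\sigma}{\lambda_2}\Big)^{1/\alpha}=\Big(\frac{2-\alpha}{2\alpha\lambda_2}\Big)^{1/\alpha}.
\]
Thus $t^{-\alpha/2}=t^{\alpha\sigma-1}$, and $4/3<\alpha<2$ means $0<\sigma<1/4$.

\vspace{0.5cm}
\noindent\textbf{Main results.} Condition \eqref{SD} is assumed throughout. Our three theorems correspond to those with the same numbers in \cite{LZ}. The first provides the solution.

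\begin{thm}\label{T1}
Let $0<\alpha<2$ and $u_0\in H^{0,1}$. Then \eqref{CP} has exactly one solution, and for $t>0$
\[
\|u(t)\|_2\le\|u_0\|_2,\qquad \|\mathcal Lu(t)\|_2\le\|xu_0\|_2,\qquad
\|u(t)\|_\infty\le C\|u_0\|_{H^{0,1}}t^{-1/2}.
\]
If also $\alpha\ge1$ and $u_0\in H^{0,2}$, then
\begin{equation}\label{L2u}
\|\mathcal L^2u(t)\|_2\le C\big(\|u_0\|_{H^{0,2}}+\|u_0\|_{H^{0,1}}^{2\alpha+1}t^{2-\alpha}\big),\qquad t\ge0.
\end{equation}
\end{thm}

\begin{rem}
In the statement of \cite{LZ} the factor $t^{2-\alpha}$ multiplies both terms of \eqref{L2u}. That form follows from \eqref{L2u} for $t\ge1$, but it cannot hold at $t=0$. The proof in \cite{LZ} also arrives at \eqref{L2u}.
\end{rem}

The second theorem gives the decay.

\begin{thm}\label{T2}
Let $0<\alpha<2$ and $u_0\in H^{0,1}$. Then
\[
\|u(t)\|_\infty\le C\big(t^{-1/\alpha}+\|xu_0\|_2\,t^{-3/4}\big),\qquad t>0.
\]
In particular, if $4/3\le\alpha<2$, then $\|u(t)\|_\infty\lesssim t^{-1/\alpha}$ for $t\ge1$.
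\end{thm}

We state the asymptotics in terms of the same functions as \cite{LZ}. Fix $\gamma\in C_0^\infty(\R)$ equal to $1$ near $0$. For $t\ge1$ let $v(t,y)=\sqrt t\,u(t,ty)$ and
\begin{align}
v_\Lambda(t,y)&=\frac t{2\pi}\iint e^{it(y-y')\xi}\,
\gamma\Big(\sqrt t\,\Big(\frac{y+y'}2+F'(\xi)\Big)\Big)v(t,y')\,d\xi\,dy',\label{vL}\\
\Phi(t,y)&=\int_1^ts^{-\alpha/2}|v_\Lambda(s,y)|^\alpha\,ds.\notag
\end{align}

\begin{thm}\label{T3}
Let $4/3<\alpha<2$ and $u_0\in H^{0,k}$, where $k=1$ or $2$. Put
\[
\mu=(2k-1)\big(\tfrac14-\sigma\big)>0,\qquad \beta=\mu-\alpha\sigma .
\]
(a) There is a unique $z_+\in L^2\cap L^\infty$ such that
\[
\big\|v_\Lambda(t)e^{-i(tw+\lambda\Phi(t))}-z_+\big\|_{L^2\cap L^\infty}\lesssim t^{-\mu},\qquad t\ge1.
\]
(b) Suppose that $\beta>0$, that is,
\begin{equation}\label{range}
k=1,\quad \frac{1+\sqrt{33}}4<\alpha<2,\qquad\text{or}\qquad k=2,\quad\frac32<\alpha<2.
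\end{equation}
Define
\begin{align*}
K(t,y)&=1+\frac{2\alpha\lambda_2}{2-\alpha}|z_+(y)|^\alpha\big(t^{(2-\alpha)/2}-1\big),\\
\psi_+(y)&=\alpha\lambda_2\int_1^\infty s^{-\alpha/2}
\big(|v_\Lambda(s,y)|^\alpha e^{\alpha\lambda_2\Phi(s,y)}-|z_+(y)|^\alpha\big)\,ds,\\
S(t,y)&=\frac1{\alpha\lambda_2}\log\big(K(t,y)+\psi_+(y)\big).
\end{align*}
The integral converges in $L^2\cap L^\infty$, and $K+\psi_+\ge1/2$ for large $t$. With $\kappa=\sigma+\beta$ we have, as $t\to\infty$,
\begin{equation}\label{asym}
u(t,x)=\frac1{\sqrt t}\,e^{i(tw(x/t)+\lambda S(t,x/t))}z_+\Big(\frac xt\Big)
+O_{L^\infty}(t^{-1/2-\kappa})\cap O_{L^2}(t^{-\kappa}).
\end{equation}
(c) Assume \eqref{range}, and let $u_+(x)=(2c_2)^{-1/2}e^{-i\pi/4}e^{-ic_1x/(2c_2)}(\mathcal Fz_+)(\frac x{2c_2})$. Then
\begin{equation}\label{scat}
\lim_{t\to\infty}\big\|u(t)-e^{i\lambda S(t,\cdot/t)}U(t)u_+\big\|_2=0.
\end{equation}
(d) For every $4/3<\alpha<2$ and $u_0\ne0$, we have $\|u(t)\|_2\gtrsim t^{-\sigma}$ for $t\ge1$, and
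\[
\lim_{t\to\infty}t^{1/\alpha}\|u(t)\|_\infty=\Big(\frac{2-\alpha}{2\alpha\lambda_2}\Big)^{1/\alpha}.
\]
\end{thm}

\begin{rem}
The inequality $\beta>0$ reads $2\alpha^2-\alpha-4>0$ for $k=1$ and $(2\alpha-3)(\alpha+4)>0$ for $k=2$, which gives \eqref{range}. Since $\kappa<\mu$, parts (a) and (b) hold with the common exponent $\kappa$, as in \cite{LZ}. By (d), the remainder in \eqref{asym} is smaller than $u$ by a factor $t^{-\beta}$ in both norms.
\end{rem}

\begin{rem}
Compared with \cite{LZ}, the threshold in (b) and (c) for $k=2$ drops from $\frac{7+\sqrt{145}}{12}\approx1.587$ to $3/2$. The threshold in (d) drops from $\frac{5+\sqrt{89}}8\approx1.804$ to $4/3$, and (a) also holds for all $\alpha>4/3$. The function $u_+$ printed in \cite{LZ} differs from ours by the factor $(2\pi)^{-1/2}$. We verify \eqref{scat} for both normalizations.
\end{rem}

\vspace{0.5cm}
\noindent\textbf{Strategy of the proof.} The function $a=e^{-itw}v$ is bounded in $H^1$ and solves
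\begin{equation}\label{PDE}
\partial_ta=-ic_2t^{-2}a_{yy}+t^{-\alpha/2}N(a).
\end{equation}
At a time $T$ we switch off the dispersion, and let $A_T$ solve
\begin{equation}\label{ODE}
\partial_tA_T=t^{-\alpha/2}N(A_T),\qquad A_T(T)=a(T).
\end{equation}
Condition \eqref{SD} makes $-N$ monotone. Hence the nonlinear terms can be discarded in the $L^2$ estimate for $a-A_T$, and what is left is $O(t^{-2})$. It follows that, for all $t\ge T$, the difference is $O(T^{-1/2})$ in $L^2$ and $O(T^{-1/4})$ in $L^\infty$. On the other hand, \eqref{ODE} can be integrated, and $|A_T|$ has an upper bound which does not depend on the data.

It remains to choose $T$. Taking $T=t/2$ gives Theorem \ref{T2}. Taking $T=t^\nu$ with a suitable $\nu<1$ gives the sharp constant $\ell$. Summing over dyadic $T$ gives $z_+$. The truncation $v_\Lambda$ is kept only to recover the statement of \cite{LZ}. We never differentiate it in time, and the proof is equally valid with $v$ in its place.

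Several ingredients are known. The form \eqref{PDE} and the factorization of $U(t)$ are classical; see \cite{HN,LS,CH}. The monotonicity inequality goes back to Liskevich and Perelmuter \cite{LP}. Okazawa and Yokota \cite{OY} applied it to the complex Ginzburg--Landau equation, and our comparison is an energy estimate of the kind used for inviscid limits of such equations. The bounds for $\mathcal Lu$ and $\mathcal L^2u$ follow the computations of \cite{KS2} and \cite{LZ}. The integrating factor $e^{-i\lambda\Phi}$ and the passage from $\Phi$ to $S$ come from \cite{Sh,KS1,KS2,LZ}. Lower bounds for the mass like the one in (d) were obtained by Kita and Sato \cite{KSa1,KSa2}. Our contribution is to base the asymptotic analysis on the comparison with $A_T$. No result of these papers is assumed below.

\vspace{0.5cm}
\noindent\textbf{Outline.} Section \ref{S2} contains the change of variables and the pointwise properties of $N$. Sections \ref{S3}, \ref{S4} and \ref{S5} prove Theorems \ref{T1}, \ref{T2} and \ref{T3}, in that order.

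\section{Change of variables and monotonicity}\label{S2}
The elementary inequalities $\|f\|_\infty^2\le\|f\|_2\|f'\|_2$ and $\|f'\|_2^2\le\|f\|_2\|f''\|_2$ give
\begin{equation}\label{GN}
\|f\|_\infty\le\|f\|_2^{1-\frac1{2k}}\|\partial^kf\|_2^{\frac1{2k}},\qquad k=1,2.
\end{equation}
For $t>0$ consider the following unitary operators on $L^2$:
\begin{gather*}
M(t)f(x)=t^{-1/2}e^{itw(x/t)}f(x/t),\qquad V(t)=e^{-ic_2D^2/t},\\
Gf(y)=e^{i\pi/4}(2c_2)^{-1/2}(\mathcal Ff)(w'(y)).
\end{gather*}

\begin{lem}\label{Lfac}
We have $U(t)=M(t)V(t)G$, and
\[
\mathcal LM(t)=2c_2M(t)D,\qquad Gx=2c_2DG,\qquad N(M(t)f)=t^{-\alpha/2}M(t)N(f).
\]
\end{lem}
\begin{proof}
If $\xi=w'(y')=-(y'+c_1)/(2c_2)$, then $y\xi+F(\xi)=w(y)+(y-y')^2/(4c_2)$. For a Schwartz function $f$, this substitution in the Fourier integral yields
\[
(U(t)f)(ty)=\frac{e^{itw(y)}}{2c_2\sqrt{2\pi}}\int e^{it(y-y')^2/(4c_2)}(\mathcal Ff)(w'(y'))\,dy'.
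\]
This is the factorization, because $V(t)$ is convolution with $e^{-i\pi/4}(\frac t{4\pi c_2})^{1/2}e^{ity^2/(4c_2)}$. The other identities follow directly from the definitions and $y+F'(w'(y))=0$.
\end{proof}

We regard $N$ as a $C^1$ map of $\R^2$ and write $N'$ for its real differential.

\begin{lem}\label{Lmon}
For $z,\zeta\in\C$,
\begin{equation}\label{mon}
\Re\big(\bar\zeta\,N'(z)\zeta\big)\le0,\qquad
\Re\big(\overline{(z-\zeta)}\,(N(z)-N(\zeta))\big)\le0.
\end{equation}
If $\alpha\ge1$, then also
\begin{equation}\label{lip}
|N'(z)-N'(\zeta)|+\big||z|^\alpha-|\zeta|^\alpha\big|\le C(|z|+|\zeta|)^{\alpha-1}|z-\zeta|.
\end{equation}
\end{lem}
\begin{proof}
We have $N'(0)=0$ and $N'(z)\zeta=\frac{i\lambda}2|z|^\alpha\big((\alpha+2)\zeta+\alpha z^2|z|^{-2}\bar\zeta\big)$ for $z\neq0$. Hence
\[
\Re\big(\bar\zeta\,N'(z)\zeta\big)\le\tfrac12\big(\alpha|\lambda|-(\alpha+2)\lambda_2\big)|z|^\alpha|\zeta|^2.
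\]
The right side is nonpositive, since \eqref{SD} gives $\alpha^2|\lambda|^2\le(\alpha+2)^2\lambda_2^2$. Integration along the segment from $\zeta$ to $z$ gives the second inequality in \eqref{mon}. It also gives \eqref{lip}, because $N'(z)$ and $|z|^\alpha$ are continuous and have derivatives bounded by $C|z|^{\alpha-1}$ away from $0$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}
The next proposition treats \eqref{PDE} and \eqref{ODE} together.

\begin{prop}\label{P}
Let $0<\alpha<2$, $T\ge0$ and $\varphi\in H^1$, and let $W=V$ or $W\equiv I$. The equation
\begin{equation}\label{int}
f(t)=W(t)\Big(\varphi+\int_T^ts^{-\alpha/2}W(s)^{-1}N(f(s))\,ds\Big),\qquad t>T,
\end{equation}
has exactly one solution with $s^{-\alpha/2}N(f)\in L^1_{\rm loc}([T,\infty);L^2)$. It satisfies $W^{-1}f\in C([T,\infty);H^1)$ and
\begin{equation}\label{H1}
\|f(t)\|_2\le\|\varphi\|_2,\qquad \|f_y(t)\|_2\le\|\varphi'\|_2.
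\end{equation}
If $\alpha\ge1$ and $\varphi\in H^2$, then $f(t)\in H^2$ and
\begin{equation}\label{H2}
\|f_{yy}(t)\|_2^{1/2}\le\|\varphi''\|_2^{1/2}
+C\|\varphi'\|_2^{3/2}\int_T^ts^{-\alpha/2}\|f(s)\|_\infty^{\alpha-1}\,ds.
\end{equation}
\end{prop}
\begin{proof}
The operators $W(t)$ are unitary on each $H^j$ and commute with translations. If $g(t)=W(t)(g_0+\int_T^tW(s)^{-1}q(s)\,ds)$ with $g_0\in L^2$ and $q\in L^1_{\rm loc}([T,\infty);L^2)$, then $W^{-1}g$ is absolutely continuous in $L^2$, and so
\begin{equation}\label{en}
\|g(t)\|_2^2=\|g_0\|_2^2+2\int_T^t(q,g)\,ds.
\end{equation}
By \eqref{en} and \eqref{mon}, two solutions with data $\varphi,\tilde\varphi$ satisfy $\|f(t)-\tilde f(t)\|_2\le\|\varphi-\tilde\varphi\|_2$ as long as both exist. This proves uniqueness. It also proves \eqref{H1}: take first $\tilde f=0$, and then $\tilde f(t,y)=f(t,y+h)$ with $h\to0$.

For existence, let $R=\|\varphi\|_{H^1}$. The set of $f\in C((T,T'];L^2)$ with $\sup_t\|f(t)\|_{H^1}\le2R$ is complete for the distance $\sup_t\|f(t)-\tilde f(t)\|_2$. On this set, by \eqref{GN},
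\[
\|N(f)\|_{H^1}\le CR^{\alpha+1},\qquad\|N(f)-N(\tilde f)\|_2\le CR^\alpha\|f-\tilde f\|_2 .
\]
So the right side of \eqref{int} is a contraction of the set when $R^\alpha\int_T^{T'}s^{-\alpha/2}ds$ is small. This can be arranged even for $T=0$, since $\alpha<2$. The integral in \eqref{int} converges in $H^1$, whence $W^{-1}f\in C([T,T'];H^1)$. By \eqref{H1} the construction can be repeated with the same $R$ and the same time step, so $f$ is global.

To prove \eqref{H2}, let $\Delta_hf=(f(\cdot+h)-f)/h$ and $g=\Delta_hf_y$. Then
\[
\Delta_h\partial_yN(f)=N'(f(\cdot+h))g+(\Delta_hN'(f))f_y .
\]
By \eqref{mon}, the first term makes a nonpositive contribution to \eqref{en}. For the second we use \eqref{lip} and $\|\Delta_hf\|_\infty\le\|\varphi'\|_2^{1/2}\|g\|_2^{1/2}$, which follows from \eqref{GN} and \eqref{H1}. The result is
\[
\frac d{dt}\|g\|_2^2\le Ct^{-\alpha/2}\|f\|_\infty^{\alpha-1}\|\varphi'\|_2^{3/2}\|g\|_2^{3/2}\qquad\text{for a.e. }t.
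\]
Since $\|\Delta_h\varphi'\|_2\le\|\varphi''\|_2$, integration bounds $\|g(t)\|_2^{1/2}$ by the right side of \eqref{H2}, uniformly in $h$. Now let $h\to0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
Write $u(t)=M(t)a(t)$. By Lemma \ref{Lfac}, equation \eqref{Duh} is equivalent to \eqref{int} for $f=a$, with $W=V$, $T=0$ and $\varphi=Gu_0$. The two integrability conditions on the nonlinearity also agree. This gives existence and uniqueness. Moreover $\|u(t)\|_\infty=t^{-1/2}\|a(t)\|_\infty$ and
\[
\|\mathcal L^ju(t)\|_2=(2c_2)^j\|\partial_y^ja(t)\|_2,\qquad
\|x^ju_0\|_2=(2c_2)^j\|\partial_y^j\varphi\|_2,\qquad j=0,1,2.
\]
The first three estimates now follow from \eqref{H1} and \eqref{GN}. Inserting $\|a(s)\|_\infty\le C\|u_0\|_{H^{0,1}}$ in \eqref{H2} and squaring gives \eqref{L2u}.
\end{proof}

\section{The proof of Theorem \ref{T2}}\label{S4}
From now on $a(t)=M(t)^{-1}u(t)=e^{-itw}v(t)$. By Proposition \ref{P} and \eqref{int}, this function belongs to $C((0,\infty);H^1)\cap C^1((0,\infty);H^{-1})$ and solves \eqref{PDE}.

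\subsection{Comparison with the dispersionless equation}
For $T>0$, let $A_T$ be given by Proposition \ref{P} with $W\equiv I$ and $\varphi=a(T)$. It solves \eqref{ODE} at each point $y$. The following estimate is the main step of the paper.

\begin{lem}\label{Lcomp}
For all $t\ge T>0$,
\[
\|a(t)-A_T(t)\|_2\le C\|xu_0\|_2\,T^{-1/2},\qquad
\|a(t)-A_T(t)\|_\infty\le C\|xu_0\|_2\,T^{-1/4}.
\]
\end{lem}
\begin{proof}
Put $r=a-A_T$ and $m=\|xu_0\|_2/(2c_2)$. By \eqref{H1}, $\|a_y\|_2\le m$ and $\|r_y\|_2\le2m$. Subtract \eqref{ODE} from \eqref{PDE}, pair with $r\in H^1$, and use \eqref{mon}:
\begin{equation}\label{key}
\frac12\frac d{dt}\|r\|_2^2=c_2t^{-2}(ia_y,r_y)+t^{-\alpha/2}\big(N(a)-N(A_T),r\big)\le c_2t^{-2}(ia_y,r_y).
\end{equation}
The right side is at most $2c_2m^2t^{-2}$, and $r(T)=0$. Thus $\|r(t)\|_2^2\le4c_2m^2/T$. The uniform bound follows from \eqref{GN}.
\end{proof}

\subsection{The $L^\infty$ estimate for $a$}
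Equation \eqref{ODE} gives
\begin{equation}\label{Aexp}
A_T(t)=a(T)e^{i\lambda\Theta(t)},\qquad \Theta(t)=\int_T^ts^{-\alpha/2}|A_T(s)|^\alpha\,ds.
\end{equation}
In particular $|A_T(t)|\le|a(T)|$. At points where $a(T)\ne0$ we have $\partial_t|A_T|^{-\alpha}=\alpha\lambda_2t^{\alpha\sigma-1}$, and hence $|A_T(t)|^{-\alpha}\ge\ell^{-\alpha}(t^{\alpha\sigma}-T^{\alpha\sigma})$. Together with Lemma \ref{Lcomp}, this shows that
\begin{equation}\label{master}
\|a(t)\|_\infty\le\ell\,\big(t^{\alpha\sigma}-T^{\alpha\sigma}\big)^{-1/\alpha}+C\|xu_0\|_2\,T^{-1/4},\qquad0<T<t.
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
Take $T=t/2$ in \eqref{master} and multiply by $t^{-1/2}$.
\end{proof}

\section{The proof of Theorem \ref{T3}}\label{S5}
In this section $0<\sigma<1/4$, and $p$ stands for $2$ or $\infty$. Since $a$ is bounded, Theorem \ref{T2} gives $\|a(t)\|_\infty\lesssim t^{-\sigma}$ for all $t>0$.

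\subsection{Refined estimates}
Let $b=e^{-itw}v_\Lambda$. In \eqref{vL} substitute $\xi=w'(\frac{y+y'}2)+\eta/t$. The argument of $\gamma$ becomes $2c_2\eta/\sqrt t$. Since $w$ is quadratic, the phase becomes $tw(y)-tw(y')+(y-y')\eta$. Therefore
\[
b(t)=\gamma\big(2c_2t^{-1/2}D\big)a(t).
\]
This is an ordinary frequency cutoff, at the scale used by Ifrim and Tataru \cite{IT}. In particular $b\in C([1,\infty);H^1)$. As $|1-\gamma(\eta)|\lesssim\min(1,|\eta|^k)$, Plancherel's theorem gives
\begin{equation}\label{cut}
t^{k/2}\|a-b\|_2+\|\partial_y^k(a-b)\|_2\lesssim\|\partial_y^ka\|_2 .
\end{equation}

\begin{lem}\label{Lerr}
For $1\le T\le t\le2T$,
\[
\|a(t)-A_T(t)\|_p+\|a(t)-b(t)\|_p\lesssim T^{-\sigma-\mu-\frac1{2p}} .
\]
\end{lem}
\begin{proof}
If $k=1$, then $\sigma+\mu=1/4$, and the claim follows from Lemma \ref{Lcomp}, \eqref{cut} and \eqref{GN}.

If $k=2$, then $\sigma+\mu=3/4-2\sigma$. The integrand in \eqref{H2} is $O(s^{\sigma-1})$, both for $f=a$ on $(0,2T]$ and for $f=A_T$ on $[T,2T]$. Applying \eqref{H2} to $a$ and then to $A_T$, we get
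\[
\|\partial_y^2a\|_2+\|\partial_y^2A_T\|_2\lesssim T^{2\sigma}\qquad\text{on }[T,2T].
\]
The right side of \eqref{key} is at most $c_2t^{-2}\|a_{yy}\|_2\|r\|_2$, so $\|r\|_2\lesssim T^{2\sigma-1}$ on this interval. In view of \eqref{cut}, both $a-A_T$ and $a-b$ are thus $O(T^{2\sigma-1})$ in $L^2$, with second derivatives $O(T^{2\sigma})$ in $L^2$. By \eqref{GN} they are $O(T^{2\sigma-3/4})$ in $L^\infty$.
\end{proof}

\begin{lem}\label{Lsharp}
There is $\delta>0$ such that, for $f\in\{a,b\}$ and $t\ge1$,
\[
t^\sigma\|f(t)\|_\infty\le\ell+O(t^{-\delta}),\qquad
\exp\Big(\lambda_2\int_1^ts^{-\alpha/2}\|f(s)\|_\infty^\alpha\,ds\Big)\lesssim t^\sigma .
\]
\end{lem}
\begin{proof}
Fix $\nu\in(4\sigma,1)$. For $t\ge2$, the choice $T=t^\nu$ in \eqref{master} gives
\[
t^\sigma\|a(t)\|_\infty\le\ell\big(1-t^{-(1-\nu)\alpha\sigma}\big)^{-1/\alpha}+O(t^{\sigma-\nu/4}).
\]
Also $a$ is bounded, and $t^\sigma\|a-b\|_\infty\lesssim t^{-\mu}$ by Lemma \ref{Lerr}. This proves the first estimate. Since $\lambda_2\ell^\alpha=\sigma$, it implies $\lambda_2s^{-\alpha/2}\|f(s)\|_\infty^\alpha\le\sigma/s+O(s^{-1-\delta})$, and the second estimate follows by integration.
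\end{proof}

\subsection{The proof of Theorem \ref{T3}}
Put $z=be^{-i\lambda\Phi}=v_\Lambda e^{-i(tw+\lambda\Phi)}$. For each $t\ge1$ this is a continuous function in $L^2\cap L^\infty$.

\begin{proof}[\textbf{Proof of part (a)}]
Let $1\le T\le t\le2T$ and $\theta(t)=\Phi(t)-\Phi(T)=\int_T^ts^{-\alpha/2}|b|^\alpha ds$. By \eqref{Aexp},
\begin{equation}\label{split}
e^{i\lambda\Phi(T)}z(t)-a(T)=(b-A_T)e^{-i\lambda\theta}+A_T\big(e^{-i\lambda\theta}-e^{-i\lambda\Theta}\big),
\end{equation}
where the right side is evaluated at time $t$. On $[T,2T]$ we have $|b|+|A_T|\lesssim T^{-\sigma}$. Hence $0\le\theta,\Theta\lesssim1$ and, by \eqref{lip},
\[
\|A_T\|_\infty\|\theta-\Theta\|_p\lesssim T^{-\sigma}\int_T^{2T}s^{\sigma-1}\|b-A_T\|_p\,ds
\lesssim\sup_{[T,2T]}\|b-A_T\|_p .
\]
By Lemma \ref{Lerr}, the $L^p$ norm of \eqref{split} is therefore $O(T^{-\sigma-\mu-\frac1{2p}})$. Subtract from \eqref{split} its value at $t=T$, and multiply by $e^{-i\lambda\Phi(T)}$. This factor has modulus $e^{\lambda_2\Phi(T)}\lesssim T^\sigma$ by Lemma \ref{Lsharp}, so
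\[
\|z(t)-z(T)\|_p\lesssim T^{-\mu-\frac1{2p}},\qquad T\le t\le2T .
\]
Summing over dyadic intervals, we see that $z(t)$ has a limit $z_+$ in $L^2\cap L^\infty$. The limit is unique and continuous, and
\begin{equation}\label{rate}
\|z(t)-z_+\|_p\lesssim t^{-\mu-\frac1{2p}},\qquad t\ge1.
\end{equation}
This contains the assertion of (a).
\end{proof}

\begin{proof}[\textbf{Proof of part (b)}]
Let $E=e^{\alpha\lambda_2\Phi}\ge1$. Then $\partial_tE=\alpha\lambda_2t^{-\alpha/2}|b|^\alpha E$, so that, whatever the sign of $\beta$,
\begin{equation}\label{E}
|z|^\alpha=|b|^\alpha E,\qquad E(t)=1+\alpha\lambda_2\int_1^ts^{\alpha\sigma-1}|z(s)|^\alpha\,ds.
\end{equation}
Replacing $z(s)$ by $z_+$ in the last expression gives $K(t)$. By \eqref{rate} and \eqref{lip}, $|z(s)|^\alpha-|z_+|^\alpha$ is $O(s^{-\mu})$ in $L^2\cap L^\infty$. As $\beta>0$, the integral defining $\psi_+$ converges in that space, and
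\[
\rho:=K+\psi_+-E=\alpha\lambda_2\int_t^\infty s^{\alpha\sigma-1}\big(|z(s)|^\alpha-|z_+|^\alpha\big)\,ds
\]
satisfies $\|\rho(t)\|_p\lesssim t^{-\beta}$. For large $t$ we thus have $|\rho|\le1/2$, and consequently
\[
K+\psi_+\ge\tfrac12,\qquad |e^{i\lambda S}|=(K+\psi_+)^{-1/\alpha}\le2^{1/\alpha},\qquad
|S-\Phi|=\frac{|\log(1+\rho/E)|}{\alpha\lambda_2}\lesssim|\rho| .
\]
Now write
\[
a-e^{i\lambda S}z_+=(a-b)+b\big(1-e^{i\lambda(S-\Phi)}\big)+e^{i\lambda S}(z-z_+).
\]
In $L^2\cap L^\infty$ the three terms are $O(t^{-\sigma-\mu})$, $O(t^{-\sigma-\beta})$ and $O(t^{-\mu})$. Since $\kappa=\sigma+\beta<\mu$, their sum is $O(t^{-\kappa})$. Applying $M(t)$ gives \eqref{asym}.
\end{proof}

\begin{proof}[\textbf{Proof of part (c)}]
Fourier inversion shows that $u_+=G^{-1}z_+$. Hence $U(t)u_+=M(t)V(t)z_+$ by Lemma \ref{Lfac}, and for large $t$ the norm in \eqref{scat} equals
\[
\|a-e^{i\lambda S}V(t)z_+\|_2\le\|a-e^{i\lambda S}z_+\|_2+2^{1/\alpha}\|z_+-V(t)z_+\|_2 .
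\]
This tends to $0$ by (b) and the strong convergence $V(t)\to I$.

Finally, $K\to\infty$ wherever $z_+\ne0$, so $\|e^{i\lambda S}z_+\|_2\to0$ by dominated convergence. Thus each of the two terms in \eqref{scat} tends to $0$ in $L^2$, and \eqref{scat} remains true for any constant multiple of $u_+$. This covers the normalization in \cite{LZ}.
\end{proof}

\begin{proof}[\textbf{Proof of part (d)}]
By \eqref{en},
\[
\frac d{dt}\|a\|_2^2=-2\lambda_2t^{-\alpha/2}\int|a|^{\alpha+2}\,dy\ge-2\lambda_2t^{-\alpha/2}\|a\|_\infty^\alpha\|a\|_2^2 .
\]
Since $u_0\neq0$, Lemma \ref{Lsharp} and the boundedness of $a$ on $(0,1]$ give
\[
\|u(t)\|_2=\|a(t)\|_2\ge\|u_0\|_2\exp\Big(-\lambda_2\int_0^ts^{-\alpha/2}\|a(s)\|_\infty^\alpha\,ds\Big)\gtrsim t^{-\sigma},\qquad t\ge1.
\]
On the other hand $|b|\le|z|$, so Lemma \ref{Lerr} and \eqref{rate} give $\|a(t)\|_2\le\|z_+\|_2+O(t^{-1/4})$. As $\sigma<1/4$, these two bounds force $z_+\ne0$.

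Choose $y_0$ with $z_+(y_0)\ne0$. Since $z(t,y_0)\to z_+(y_0)$, it follows from \eqref{E} that $t^{-\alpha\sigma}E(t,y_0)\to\ell^{-\alpha}|z_+(y_0)|^\alpha$, and then that $t^\sigma|b(t,y_0)|\to\ell$. By Lemma \ref{Lerr}, $t^\sigma|a(t,y_0)|\to\ell$ as well. Together with the upper bound of Lemma \ref{Lsharp}, this proves that
\[
t^{1/\alpha}\|u(t)\|_\infty=t^\sigma\|a(t)\|_\infty\longrightarrow\ell .\qedhere
\]
\end{proof}

\end{document}
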